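\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Descartes' rule and a theorem of Forg\'acs and Tran]
{On the zeros of polynomials generated by $1/(P(t)+zt^{r})$:
a short proof by Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a real polynomial with only positive zeros and with $P(0)>0$.
Forg\'acs and Tran proved that the zeros of the polynomials $H_m(z)$ generated
by $1/(P(t)+zt^{r})$ lie in an explicit interval $(a,b)$ once $m$ is large, and
that they fill this interval densely. We give a short, self-contained proof of
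their theorem, based on an averaged form of Descartes' rule of signs. The proof
places the zeros in $(a,b)$ for every $m$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a real polynomial of degree $n\ge1$, with $P(0)>0$, whose zeros
$\tau_1\le\cdots\le\tau_n$ are all positive, and let $r$ be a positive integer.
The generating relation
\begin{equation}\label{eq:gen}
\sum_{m=0}^{\infty}H_m(z)t^m=\frac{1}{D_z(t)},\qquad D_z(t):=P(t)+zt^r,
\end{equation}
defines a sequence of real polynomials $H_m(z)$. For $(n,r)=(2,1)$ these are
shifted and rescaled Chebyshev polynomials, whose zeros are confined to an
interval by orthogonality. In general the $H_m$ obey a longer recurrence, and
another argument is needed.

Forg\'acs and Tran treated $P(t)=(1-t)^n$ in \cite{ft1} and arbitrary $P$ in
\cite[Theorem 1]{ft2}. They found an interval $(a,b)$ which contains the zeros
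of $H_m$ for all large $m$, and in which these zeros are dense. Their proof
parametrizes $(a,b)$ by an angle and counts the sign changes of an asymptotic
formula for $H_m$. As no zero may be missed, this takes delicate estimates at
both ends of the interval. Br\"and\'en and Saud Maia Leite
\cite[Theorem 4.5]{bs} later showed that every $H_m$ has only real zeros, and
that consecutive polynomials interlace. They deduce this from a general theorem
on totally nonnegative matrices, which rests on Whitney's reduction and on the
theory of interlacing sequences. Their result does not address the endpoints
$a,b$ or density. When $r=1$, the zeros of $H_m$ are the eigenvalues of a
totally nonnegative banded Toeplitz matrix, and we refer to \cite{manas} for the
limiting spectra of such matrices.

Our purpose is to prove the whole theorem by elementary means, without counting
the zeros of $H_m$. We first measure how far the coefficients of a complex
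polynomial turn about the origin. Descartes' rule bounds this quantity from
below (Lemma \ref{lem:descartes}), the equation $H_m(z)=0$ bounds it from above,
and the two bounds are compatible only if $z>0$ (Proposition \ref{prop:real}).
A geometric series then excludes $z\le a$ and $z\ge b$ (Lemma \ref{lem:series}
and Proposition \ref{prop:interval}). Density is a local matter, so it needs
asymptotics only near a generic interior point (Lemma \ref{lem:pair} and
Proposition \ref{prop:dense}). Nothing deeper than Rouch\'e's theorem and the
residue theorem is used.

To state the result, set
\[
f(t)=-\frac{P(t)}{t^r},\qquad R(t)=t^{2r}f'(t)=t^{r-1}\bigl(rP(t)-tP'(t)\bigr),
\]
so that $D_z(t)=t^r\,(z-f(t))$.

\begin{thm}\label{thm:main}
Let $P$, $r$ and $H_m$ be as in \eqref{eq:gen}, with $\max\{n,r\}>1$. Denote by
$t_a$ the smallest positive zero of $R$, and by $t_b$ its largest nonpositive
zero. Put
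\[
a=f(t_a),\qquad
b=\begin{cases}-P(t_b)/t_b&\text{if }t_b\ne0,\\ \infty&\text{if }t_b=0.\end{cases}
\]
\begin{itemize}
\item[(i)] For every $m\ge0$, all zeros of $H_m$ belong to $(a,b)$.
\item[(ii)] Each nonempty open subinterval of $(a,b)$ contains a zero of $H_m$
for all sufficiently large $m$. In particular,
$\bigcup_{m\ge M}\{z\mid H_m(z)=0\}$ is dense in $(a,b)$ for every $M$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1]{ft2}. Since $m$ is unrestricted in (i), it also
proves the first conjecture of \cite[\S3]{ft2}. All that we need to know about
$a$ and $b$ is that they are extreme values of $f$.

\begin{lem}\label{lem:ends}
The numbers $t_a$ and $t_b$ exist. With the convention $\tau_2=\infty$ for
$n=1$, the following hold.
\begin{itemize}
\item[(i)] Either $a=0$, or $a>0$ and $\tau_1<t_a<\tau_2$. In both cases
$f(t)\le a$ for $0<t\le\tau_2$.
\item[(ii)] If $r>1$, then $b=\infty$. If $r=1$, then $t_b<0$ and
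$f(t)\ge f(t_b)=b$ for $t<0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $R(t)=t^{r-1}P(t)g(t)$, where $g(t)=r+\sum_{k=1}^n t/(\tau_k-t)$ is
strictly increasing on each interval free of poles. In particular $R>0$ on
$(0,\tau_1)$. If $\tau_1=\tau_2$, then $t_a=\tau_1$ and $a=0$, and (i) is clear.
Otherwise $R(\tau_1)=-\tau_1^rP'(\tau_1)>0$. On $(\tau_1,\tau_2)$ we have $P<0$,
while $g$ increases from $-\infty$ to $+\infty$ (to $r-1>0$ if $n=1$). Thus $R$
has a single zero $t_a$ in $(0,\tau_2)$, this zero exceeds $\tau_1$, and $R$
passes from positive to negative there. This gives (i).

If $r>1$, then $R(0)=0$ and $t_b=0$. If $r=1$, then on $(-\infty,0]$ we have
$P>0$, while $g$ increases from $1-n<0$ to $1$. So $R$ has a single nonpositive
zero $t_b<0$, where it passes from negative to positive. This gives (ii).
\end{proof}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and
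Section \ref{sec:open} comments on the other conjecture made in \cite{ft2}.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $A\in\mathbb{C}[t]$ be a nonzero polynomial, and list its nonzero
coefficients as $c_0,\ldots,c_\ell$ in order of increasing degree. Define
\[
V(A)=\sum_{j=1}^{\ell}\left|\Arg\frac{c_j}{c_{j-1}}\right|,
\]
where $\Arg$ takes values in $(-\pi,\pi]$. Multiplying $A$ by a nonzero constant
or by a power of $t$ does not change $V(A)$. If $A$ is real, then $V(A)$ is
$\pi$ times the number of sign changes of its coefficients.

For real $A$, the next statement is Segner's lemma, the classical step in the
proof of Descartes' rule (see \cite{bensimhoun}). The complex case follows by
averaging.\footnote{No novelty is claimed for this lemma. Complex versions of
Descartes' rule have a long history (see for instance \cite{schoenberg}), and
averaging over projections is the device used for total curvature in
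\cite{milnor}.}

\begin{lem}\label{lem:descartes}
If $A\in\mathbb{C}[t]$ is nonzero and $\tau>0$, then
$V\bigl((\tau-t)A\bigr)\ge V(A)+\pi$.
\end{lem}

\begin{proof}
Suppose first that $A=\sum u_kt^k$ is real, put $u_{-1}=0$, and split the
nonzero coefficients into maximal blocks of like sign. If a block begins with
$u_k$, then $u_{k-1}u_k\le0$, so the coefficient $\tau u_k-u_{k-1}$ of $t^k$ in
$(\tau-t)A$ has the sign of that block. After all of these comes the leading
coefficient of $(\tau-t)A$, whose sign is opposite to that of the last block.
Hence at least one sign change is gained.

For complex $A$, let $A_\varphi$ be the polynomial whose coefficients are the
real parts of those of $e^{i\varphi}A$. Apart from finitely many
$\varphi\in[0,\pi]$, none of the numbers $\Re(e^{i\varphi}c_j)$ vanishes. The
numbers $\Re(e^{i\varphi}c_{j-1})$ and $\Re(e^{i\varphi}c_j)$ have opposite
signs on a subset of $[0,\pi]$ of measure $|\Arg(c_j/c_{j-1})|$. Therefore
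\[
V(A)=\frac1\pi\int_0^\pi V(A_\varphi)\,d\varphi .
\]
Since $((\tau-t)A)_\varphi=(\tau-t)A_\varphi$, the lemma follows by integrating
the real case.
\end{proof}

We apply the lemma to a partial sum of the generating series.

\begin{prop}\label{prop:real}
For every $m$, all zeros of $H_m$ are real and positive.
\end{prop}

\begin{proof}
Let $z\in\mathbb{C}$ satisfy $H_m(z)=0$. Then $m\ge1$ because $H_0=1/P(0)>0$,
and $z\ne0$ because $1/P$ has positive Taylor coefficients. Put
$A(t)=\sum_{k=0}^{m-1}H_k(z)t^k$. As $H_m(z)=0$, this polynomial agrees with
$1/D_z$ modulo $t^{m+1}$, and so
\[
PA\equiv1-zt^rA\pmod{t^{m+1}},\qquad \deg (PA)\le m+n-1 .
\]
Thus $PA$ is obtained by truncating $1-zt^rA$ after degree $m$ and then
appending at most $n-1$ terms. Truncation does not increase $V$, and each
appended term adds at most $\pi$. Using Lemma \ref{lem:descartes} once for each
zero of $P$, and the fact that $A(0)>0$, we get
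\[
V(A)+n\pi\le V(PA)\le V(1-zt^rA)+(n-1)\pi=|\Arg(-z)|+V(A)+(n-1)\pi .
\]
Hence $|\Arg(-z)|\ge\pi$, which means that $z>0$.
\end{proof}

Both endpoints are handled by one observation on power series, of a kind
familiar from renewal theory.

\begin{lem}\label{lem:series}
Let $E(t)=\sum e_kt^k$ be a real power series with $e_0>0$ and $e_k\ge0$ for
$k\ge2$. If $E$ converges at some $s>0$ and $E(s)\le0$, then all coefficients of
$1/E$ are positive.
\end{lem}

\begin{proof}
For $k\ge1$, the coefficient of $t^k$ in $E(t)/(1-t/s)$ is
$s^{-k}\sum_{j\le k}e_js^j\le s^{-k}E(s)\le0$. So $E=e_0(1-t/s)(1-F)$, where
$F(0)=0$ and $F$ has nonnegative coefficients. Consequently
$1/E=e_0^{-1}\sum_{k\ge0}(t/s)^k\sum_{j\ge0}F^j$ has positive coefficients.
\end{proof}

\begin{prop}\label{prop:interval}
If $0<z\le a$ or $z\ge b$, then $H_m(z)\ne0$ for every $m$.
\end{prop}

\begin{proof}
Let $0<z\le a$, so that $\tau_1<t_a<\tau_2$ by Lemma \ref{lem:ends}. Write
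$P=(\tau_1-t)Q$. The Taylor series of $1/Q$ has nonnegative coefficients and a
positive constant term, and it converges at $t_a$. Lemma \ref{lem:series}
applies with $s=t_a$ to
\[
E(t)=\frac{D_z(t)}{Q(t)}=\tau_1-t+\frac{zt^r}{Q(t)},
\]
since $E(t_a)=t_a^r(z-a)/Q(t_a)\le0$. Hence $1/D_z=(1/E)(1/Q)$ has positive
coefficients, that is, $H_m(z)>0$.

Now let $z\ge b$, so that $r=1$ and $t_b<0$. The polynomial $P(-t)$ has positive
coefficients. Lemma \ref{lem:series} applies with $s=-t_b$ to
$E(t)=D_z(-t)=P(-t)-zt$, since $E(-t_b)=t_b(z-b)\le0$. Hence $(-1)^mH_m(z)>0$.
\end{proof}

Propositions \ref{prop:real} and \ref{prop:interval} prove part (i) of Theorem
\ref{thm:main}. For part (ii) we use the standard principle that zeros
accumulate where two poles of the generating function are dominant \cite{bkw}.
The dominant conjugate pair below was found in \cite{ft2}, and the monotonicity
of $|P|$ along circles is used in \cite{ft2,ft3}. Here Rouch\'e's theorem
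replaces the construction of the curve on which the pair moves.

\begin{lem}\label{lem:pair}
Let $x\in(a,b)$, and suppose that the zeros of $D_x$ are simple. Then there is a
$\sigma>0$ such that the zeros of $D_x$ in $|t|\le\sigma$ form one nonreal
conjugate pair $w,\overline w$, with $|w|<\sigma$.
\end{lem}

\begin{proof}
The polynomial $D_x$ is nonconstant, since $D_x'(0)=P'(0)\neq0$ if $r>1$, and
$\deg D_x=n$ if $r=1$. Let $w$ be a zero of least modulus, and put $\rho=|w|>0$.
Every factor $|\tau_k-\rho e^{i\theta}|$ is even in $\theta$ and strictly
increasing on $[0,\pi]$, so the same is true of $|P(\rho e^{i\theta})|$. Each
zero of $D_x$ on the circle $|t|=\rho$ satisfies $|P(t)|=x\rho^r$, and therefore
equals $w$ or $\overline w$. Choose $\sigma>\rho$ so that $D_x$ has no other
zeros in $|t|\le\sigma$.

Suppose that $w$ is real. Then $D_x$ has exactly one zero in $|t|<\sigma$,
counting multiplicity, and by Rouch\'e's theorem so does $D_y$ for all $y$ near
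$x$. We contradict this by applying Rouch\'e's theorem on the circle $|t|=\rho$.

\emph{Case 1: $w=\rho$.} Since $f(\rho)=x>a$, Lemma \ref{lem:ends} gives $n\ge2$
and $\rho>\tau_2$. For $0<y<x$ we have $|P(t)|\ge|P(\rho)|=x\rho^r>|yt^r|$ on
the circle. So $D_y$ has as many zeros inside it as $P$ does, which is at least
two.

\emph{Case 2: $w=-\rho$.} Since $f(-\rho)=x<b$, Lemma \ref{lem:ends} gives
$r\ge2$. For $y>x$ we have $|P(t)|\le|P(-\rho)|=x\rho^r<|yt^r|$ on the circle.
So $D_y$ has $r\ge2$ zeros inside it.
\end{proof}

\begin{prop}\label{prop:dense}
If $I\subseteq(a,b)$ is a nonempty open interval, then $H_m$ has a zero in $I$
for all large $m$.
\end{prop}

\begin{proof}
A multiple zero $t$ of $D_x$ satisfies $R(t)=0$ and $x=f(t)$, which is possible
for only finitely many $x$. We may therefore apply Lemma \ref{lem:pair} at some
$x\in I$. By continuity of zeros, there is a compact interval $J\subset I$ of
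positive length such that, for $y\in J$, the zeros of $D_y$ in $|t|\le\sigma$
are two simple nonreal zeros $w(y),\overline{w(y)}$, where $w$ is continuous and
$|w(y)|<\sigma$. The residue theorem gives
\[
H_m(y)=\Re\frac{-2}{w(y)^{m+1}D_y'(w(y))}
+\frac{1}{2\pi i}\oint_{|t|=\sigma}\frac{dt}{t^{m+1}D_y(t)},
\]
and the integral is $\mathcal{O}(\sigma^{-m})$ uniformly on $J$. Write
$w=\rho e^{i\theta}$ and $-2/(wD_y'(w))=Ke^{-i\psi}$, where $\rho>0$, $K>0$,
$\theta$ and $\psi$ are continuous real functions of $y\in J$. Since
$\max_J\rho<\sigma$,
\begin{equation}\label{eq:cos}
\frac{\rho(y)^m}{K(y)}\,H_m(y)=\cos\bigl(m\theta(y)+\psi(y)\bigr)+o(1)
\qquad(m\to\infty)
\end{equation}
uniformly on $J$.

Suppose that $\theta$ were constant. The identity $f(w(y))=y$ shows that $\rho$
would take infinitely many values, at each of which the polynomial
$s\mapsto e^{-ir\theta}P(se^{i\theta})$ is real. This polynomial would then have
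real coefficients. But the ratio of its linear and constant coefficients is
$e^{i\theta}P'(0)/P(0)$, which is not real.

Thus $\theta$ is not constant, and for large $m$ the function $m\theta+\psi$
maps $J$ onto an interval of length at least $2\pi$. The cosine in
\eqref{eq:cos} then takes both values $1$ and $-1$, so $H_m$ changes sign on $J$
for all large $m$.
\end{proof}

This proves part (ii), and with it Theorem \ref{thm:main}.

\section{Open problems}\label{sec:open}

The second conjecture of \cite[\S3]{ft2} predicts that the polynomials generated
by
\[
\sum_{m=0}^\infty H_m(z)t^m=\frac{1}{P(t)+Ct^s+zt^r}
\]
have only real zeros whenever $C(s-r)\ge0$. Some further hypothesis is needed:
the choice $P(t)=1-t$, $r=1$, $s=3$, $C=1$ gives $H_3(z)=(1-z)^3-1$, which has
two nonreal zeros. The examples that motivated the conjecture have $r=1$ and
$s=2$. This suggests the following restricted form, which the argument above
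does not decide.

\begin{problem}
Let $P$ and $r$ be as in \eqref{eq:gen}, and let $C>0$. Do the polynomials
generated by $1/(P(t)+Ct^{r+1}+zt^r)$ have only real zeros?
\end{problem}

\begin{thebibliography}{9}

\bibitem{bensimhoun}
M. Bensimhoun, \emph{Historical account and ultra-simple proofs of Descartes's
rule of signs, De Gua, Fourier, and Budan's rule}, arXiv:1309.6664.

\bibitem{bkw}
S. Beraha, J. Kahane and N. J. Weiss, \emph{Limits of zeroes of recursively
defined polynomials}, Proc. Nat. Acad. Sci. USA \textbf{72} (1975), 4209.

\bibitem{bs}
P. Br\"and\'en and L. Saud Maia Leite, \emph{Totally nonnegative matrices, chain
enumeration and zeros of polynomials}, arXiv:2412.06595.

\bibitem{ft1}
T. Forg\'acs and K. Tran, \emph{Polynomials with rational generating functions
and real zeros}, arXiv:1601.02582.

\bibitem{ft2}
T. Forg\'acs and K. Tran, \emph{On the zeros of polynomials generated by
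rational functions with a hyperbolic polynomial type denominator},
arXiv:1606.07125.

\bibitem{ft3}
T. Forg\'acs and K. Tran, \emph{Hyperbolic polynomials and linear-type
generating functions}, arXiv:1810.01521.

\bibitem{manas}
M. Ma\~nas, \emph{Banded totally positive matrices and positive bidiagonal
factorizations: existence, stability, and Toeplitz orthogonality},
arXiv:2610.08568.

\bibitem{milnor}
J. W. Milnor, \emph{On the total curvature of knots}, Ann. of Math. (2)
\textbf{52} (1950), 248--257.

\bibitem{schoenberg}
I. J. Schoenberg, \emph{Extensions of theorems of Descartes and Laguerre to the
complex domain}, Duke Math. J. \textbf{2} (1936), 84--94.

\end{thebibliography}

\end{document}
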